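# A short greedy proof of Hamiltonicity for dense graphs perturbed by a random geometric graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Espuny Díaz proved that an $n$-vertex graph of minimum degree at least $\alpha n$ asymptotically almost surely becomes Hamiltonian when a $d$-dimensional random geometric graph of radius $(C/n)^{1/d}$ is added, where $C=C(d,\alpha)$. We prove this in under a page, for every $d\ge1$, with an explicit constant and an exponentially small failure probability. The proof uses only Markov's inequality, a union bound and a greedy choice. A separate section uses the same construction to prove Espuny Díaz's conjecture for $\alpha$ depending on $n$.

## 1. Introduction

Let $X_1,\dots,X_n$ be independent uniform points of $[0,1]^d$. The random geometric graph $G^d(n,r)$ has vertex set $[n]$, and distinct vertices $u,v$ are adjacent when $\lVert X_u-X_v\rVert_2\le r$. We write *a.a.s.* for "with probability tending to 1 as $n\to\infty$". Logarithms are natural.

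We prove the following explicit form of the main theorem of Espuny Díaz [5].

**Theorem 1.** *Let $d\ge1$ be an integer, let $\alpha\in(0,1/2)$, and put $C=20(2\sqrt d)^d/\alpha$. Let $n\ge 20/\alpha$, let $H$ be a graph on $[n]$ with minimum degree at least $\alpha n$, and let $r\ge(C/n)^{1/d}$. Then $H\cup G^d(n,r)$ is Hamiltonian with probability at least $1-n\cdot0.9^{\alpha n}$. In particular, for fixed $\alpha$ it is a.a.s. Hamiltonian.*

### Previous work

Bohman, Frieze and Martin [2] proved the corresponding result for the binomial random graph $G(n,C/n)$. Espuny Díaz [5] proved the a.a.s. statement of Theorem 1 with an unspecified constant, and showed that the order $n^{-1/d}$ is best possible.

His proof cuts the cube into cells, classifies them as dense or sparse, and applies Azuma's inequality. A geometric argument bounds the number of components formed by the dense cells. Each component is covered by a cycle obtained from a spanning-tree traversal. Edges of $H$, chosen with the help of two evolving lists of forbidden cells, merge these cycles and absorb the sparse cells. He remarks that percolation results can replace part of this argument when $d\ge2$.

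Espuny Díaz and Hyde [6] extended the theorem to powers of Hamilton cycles by the same scheme. I know of no other proof of the theorem.

For other random perturbations, Hamiltonicity has been derived from theorems of Chvátal–Erdős type [3]. Examples are the work of Aigner-Horev, Hefetz and Krivelevich [1] on binomial random graphs, and of Mao, Yuan and Zhou [7] on random $F$-factors. Our proof needs no such theorem.

### What is new

The main contribution is the proof in Section 2, which is complete in itself. It keeps two known ideas:

- cutting the cube into cells that span cliques, which is standard (see [4]);
- joining vertices $u,v$ by a path $uxyv$, where $ux,yv\in E(H)$ and $x,y$ share a cell, which is from [5].

In [5], each cell supplies at most one such link, so most connections must come from the geometry. Our observation is that one can instead budget links by the vertices they use. With $m$ cells, linking **all** the nonempty cells in an arbitrary cyclic order involves at most $4m$ vertices. If $m$ is a small fraction of $\alpha n$, this is too few to block any link.

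We therefore never ask whether a cell is dense or whether two cells touch. The component count, tree traversal, cycle merging, absorption and Azuma's inequality all disappear.

As a by-product, Section 3 proves the following conjecture from [5, Section 4]. I am not aware of an earlier proof.

**Theorem 2.** *Let $d\ge1$ be an integer and put $C_d=40(6\sqrt d)^d$. Let $\alpha=\alpha(n)\in(0,1/2)$, let $H$ be a graph on $[n]$ with minimum degree at least $\alpha n$, and let $r\ge(C_d\log(1/\alpha)/n)^{1/d}$. Then $H\cup G^d(n,r)$ is a.a.s. Hamiltonian.*

## 2. Proof of Theorem 1

Throughout, "neighbour" means neighbour in $H$.

Put $q=\lfloor(\alpha n/20)^{1/d}\rfloor$ and partition $[0,1]^d$ into $m=q^d\le\alpha n/20$ cubes of side $1/q$, called *cells*. A vertex $v$ lies in the cell containing $X_v$. Each cell has diameter
$$\sqrt d/q\le 2\sqrt d\,\bigl(20/(\alpha n)\bigr)^{1/d}\le r,$$
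so the vertices in a cell form a clique of $G^d(n,r)$.

**Step 1.** *With probability at least $1-n\cdot0.9^{\alpha n}$:*

> $(*)$ Every set of at least $m/2$ cells contains, in total, more than $4m$ neighbours of each vertex.

Fix a vertex $v$ and a set of at least $m/2$ cells, and let $Z$ count the neighbours of $v$ in these cells. Each neighbour lands there independently with probability at least $1/2$, so $\mathbb E[2^{-Z}]\le(3/4)^{\alpha n}$. By Markov's inequality,
$$\mathbb P(Z\le4m)\le2^{4m}(3/4)^{\alpha n}.$$
There are at most $n2^m$ choices of the vertex and the set. Hence $(*)$ fails with probability at most
$$n\,2^{5m}(3/4)^{\alpha n}\le n\bigl(2^{1/4}\cdot\tfrac34\bigr)^{\alpha n}\le n\cdot0.9^{\alpha n}.$$

**Step 2.** *If $(*)$ holds, there is a Hamilton cycle.*

Let $V_1,\dots,V_t$ be the vertex sets of the nonempty cells, in any order, with indices taken modulo $t$. In each $V_i$ choose vertices $a_i,b_i$, distinct unless $|V_i|=1$, and mark them all.

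For $i=1,\dots,t$ in turn, choose an unmarked neighbour $x_i$ of $b_i$ and an unmarked neighbour $y_i$ of $a_{i+1}$ such that $x_i$ and $y_i$ share a cell, and mark them. We allow $x_i=y_i$.

This choice is always possible. At most $4m$ vertices are ever marked, so by $(*)$ fewer than half of the cells lack an unmarked neighbour of $b_i$. Likewise, fewer than half lack an unmarked neighbour of $a_{i+1}$. Some cell therefore contains both.

Once all choices are made, let $P_i$ be a path from $a_i$ to $b_i$ whose inner vertices are exactly the unmarked vertices of the clique $V_i$. If $|V_i|=1$, this path is a single vertex. Then the cyclic sequence
$$P_1\,x_1y_1\,P_2\,x_2y_2\,\cdots\,P_t\,x_ty_t,$$
with $y_i$ omitted whenever it equals $x_i$, contains every vertex exactly once, and consecutive vertices are adjacent. It is a Hamilton cycle. ∎

**Remarks.**

1. Given the points, each pair $x_i,y_i$ is found by scanning two neighbourhoods. The cycle is thus built in $O(n^2)$ time, as in [5].
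2. The only geometric fact used is that the cube splits into at most $\alpha n/20$ parts of equal measure and diameter at most $r$. In particular, the proof covers every $\ell_p$ norm, on replacing $\sqrt d$ by $d^{1/p}$.

## 3. A by-product: proof of Theorem 2

This section is not needed for Theorem 1. We use the same construction, but order the cells so that a link is needed only to cross an empty cell.

We use one standard tool, McDiarmid's inequality [8]. Let $W$ be a function of $n$ independent random variables, and suppose that changing one variable changes $W$ by at most $L$. Then, for $\lambda\ge0$,
$$\mathbb P(W\le\mathbb EW-\lambda)\le\exp\bigl(-2\lambda^2/(L^2n)\bigr).$$

Let $n$ be large and put $K=40\log(1/\alpha)$. Then $K>24$ and $r\ge6\sqrt d\,(K/n)^{1/d}$. If $K>n$, the graph $G^d(n,r)$ is complete, so assume $K\le n$. Take $m=q^d$ cells of side $1/q$, where now $q=\lfloor(n/K)^{1/d}\rfloor$. Then
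$$2^{-d}n/K\le m\le n/K\qquad\text{and}\qquad 3\sqrt d/q\le r.$$

**Ordering the cells.** List the cells so that consecutive ones touch. Such a list exists by induction on $d$: traverse successive layers alternately forwards and backwards.

Form a cyclic order by taking the odd positions of the list in increasing order, followed by the even positions in decreasing order. Cyclically consecutive cells were at most two positions apart in the list. Their union therefore has diameter at most $3\sqrt d/q\le r$, and the vertices in it form a clique.

**A sufficient condition.** Let $z$ be the number of empty cells. Call a cell *good for* $(u,v)$ if it contains at least three neighbours of $u$ and at least three neighbours of $v$. Let $g_{uv}$ be the number of such cells. We claim that there is a Hamilton cycle whenever
$$g_{uv}\ge z\quad\text{for all }u,v\in[n].\tag{1}$$

List the nonempty cells $V_1,\dots,V_t$ in the cyclic order above, and mark $a_i,b_i$ as in Step 2. The pair $b_ia_{i+1}$ is already an edge unless an empty cell lies between $V_i$ and $V_{i+1}$. So at most $z$ of these pairs need a link.

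By (1), we can greedily assign to each such pair $(b_i,a_{i+1})$ a different cell that is good for it. That cell has at most two marked vertices. It therefore contains an unmarked neighbour $x_i$ of $b_i$ and an unmarked neighbour $y_i$ of $a_{i+1}$, possibly equal. Mark these too. Finish as in Step 2, using the edge $b_ia_{i+1}$ wherever no link was chosen.

**Condition (1) holds a.a.s.** First,
$$\mathbb Ez=m(1-1/m)^n\le me^{-K}=m\alpha^{40}.$$
If $\alpha\le n^{-1/20}$, this is at most $1/n$. Then $z=0$, and hence (1) holds, with probability at least $1-1/n$.

Now suppose $\alpha>n^{-1/20}$, and fix $u,v$. Put $s=\lfloor\alpha n/6\rfloor$, so that $s\ge\alpha n/12\ge2\alpha m$. Since $u$ and $v$ each have at least $6s$ neighbours, we can fix six pairwise disjoint sets of size $s$, three in $N_H(u)$ and three in $N_H(v)$. A given cell meets these sets independently, each with probability
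$$1-(1-1/m)^s\ge1-e^{-2\alpha}\ge\alpha.$$
Thus $W=g_{uv}-z$ satisfies
$$\mathbb EW\ge m(\alpha^6-\alpha^{40})\ge m\alpha^6/2.$$

Moving one point changes each of $g_{uv}$ and $z$ by at most 1. Also $K<2\log n$, so $m\ge n/(2^{d+1}\log n)$. McDiarmid's inequality with $L=2$ gives
$$\mathbb P(W<0)\le\exp\left(-\frac{m^2\alpha^{12}}{8n}\right)\le\exp\left(-\frac{n^{2/5}}{2^{2d+5}\log^2n}\right)=o(n^{-2}).$$
A union bound over $u,v$ shows that (1) holds a.a.s. ∎
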